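\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\Om}{\Omega_n^{r,\mathbf s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf The sharp form of the genericity of steepness}
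\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Abstract}

Steepness is the hypothesis of Nekhoroshev's theorem on the long time stability of nearly-integrable Hamiltonian systems. By a theorem of Nekhoroshev, refined by Barbieri, a $C^{2r-1}$ function whose $r$-jet avoids a semi-algebraic set $\Om$ is steep with indices $s_1,2s_2-1,\dots,2s_{n-1}-1$. We prove that the class $C^r$ suffices, that one can take the indices $s_1,s_2,\dots,s_{n-1}$, and that avoiding $\Om$ is necessary for this conclusion to hold stably. We also compute the codimension of $\Om$ exactly. We then find the best indices of a generic function in every class $C^r$, $r\ge2$. For large $r$ they are $m(n-m-1)+1$ near a point and $(m+1)(n-m)+1$ on a ball. On a ball, steepness is generic in the sense of Baire if and only if $r\ge\lfloor (n+1)^2/4\rfloor+2$, whereas it is prevalent already in $C^2$. Finally, steepness on a ball is generic among polynomials of degree at most $d$ if and only if $d\ge 2n-1$.

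\section{Introduction}

\subsection{Long time stability and steepness}

Consider an analytic Hamiltonian $h(I)+\eps f(I,\vartheta)$ in action-angle variables $(I,\vartheta)\in\R^n\times\mathbb T^n$, $n\ge2$. Nekhoroshev \cite{Ne77,Ne79} proved that, if $h$ is steep, the actions vary by $O(\eps^b)$ during a time $\exp(C\eps^{-a})$, for some $a,b>0$.

To recall this hypothesis, let $O(n,m)$ be the set of $n\times m$ matrices with orthonormal columns. For $C^1$ functions $F$ of $m$ variables and $h$ of $n$ variables, and for $A\in O(n,m)$, set
\[
M(F,\xi):=\max_{0\le\eta\le\xi}\ \min_{|x|=\eta}|\nabla F(x)|,\qquad
M_h(I,A,\xi):=M\big(h(I+A\,\cdot),\xi\big).
\]

\begin{defn}[Steepness]
Let $1\le m\le n-1$. A $C^2$ function $h$ is \emph{$m$-steep} on a set $K$, with \emph{index} $\alpha_m\ge1$ and \emph{coefficients} $C_m,\delta>0$, if $\inf_K|\nabla h|>0$ and
\[
M_h(I,A,\xi)\ge C_m\,\xi^{\alpha_m}
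\]
for all $I\in K$, $\xi\in(0,\delta]$ and $A\in O(n,m)$ with $A^T\nabla h(I)=0$. It is \emph{steep} if it is $m$-steep for every $m$. We write ``near $K$'' for ``on some neighborhood of $K$''.
\end{defn}

The indices enter the stability exponents. For instance, Guzzo, Chierchia and Benettin \cite{GCB} obtain $a=1/(2n\alpha_1\cdots\alpha_{n-2})$ for $n\ge3$.

\subsection{Genericity of steepness}

The genericity of steepness was discovered by Nekhoroshev \cite{Ne73,Ne79}. Barbieri gave a modern proof and the following refined statement \cite[Theorem A]{Ba}. The set $\Om$ is recalled in section \ref{notations}.

\begin{thm}[Nekhoroshev, Barbieri]\label{old}
Let $r\ge2$, and let $\mathbf s=(s_1,\dots,s_{n-1})$ be integers with $1\le s_m\le r-1$. Suppose that $h$ is of class $C^{2r-1}$ near a non-critical point $I_0$, and that its $r$-jet at $I_0$ is not in $\Om$. Then $h$ and its small perturbations are steep near $I_0$, with uniform coefficients and with indices $\alpha_1=s_1$ and $\alpha_m=2s_m-1$ for $m\ge2$. Moreover,
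\begin{equation}\label{oldcodim}
\codim\Om\ge\max\Big\{0,\ \min_m\{s_m-m(n-m-1)\}\Big\}.
\end{equation}
\end{thm}

A variant, with the same factor two, is the basis of the work of Bounemoura, Fayad and Niederman on elliptic equilibria \cite{BFN}. Explicit conditions for avoiding $\Om$ are given in \cite{SG,Ba22,Ba}. For $3$-jet non-degenerate $C^4$ functions, Chierchia, Faraggiana and Guzzo \cite{CFG} lowered the indices from $3$ to $2$. In the analytic class, Ilyashenko \cite{Il} and Niederman \cite{Ni06} related steepness to the critical points of the restrictions of $h$ to affine subspaces. Niederman \cite{Ni07} also proved that a weaker condition, which involves only rational subspaces, is prevalent in high regularity.

Theorem \ref{old} leaves open the true values of the indices, of the regularity and of the codimension. The present work determines all three. In short, we prove the following.

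\begin{thm}
Theorem \ref{old} holds in the class $C^r$, with $\alpha_m=s_m$ for every $m$. In this form its converse is true. Inequality \eqref{oldcodim} is an equality.
\end{thm}

We also settle what happens below the threshold $r\approx n^2/4$, where $\Om$ has non-empty interior and Theorem \ref{old} gives no genericity. There, steepness fails to be generic in $C^r$ in the sense of Baire, but it remains generic in the sense of measure. Among polynomials, the threshold for the degree is linear in $n$.

\subsection{Informal presentation of the proofs}

We keep two ideas of Nekhoroshev, as presented in \cite{Ba}. The first is to follow the thalweg of a polynomial $P$, that is, the locus where $|\nabla P|$ is minimal on each sphere. The second is to compare $P$ with the polynomials whose gradient vanishes to high order along an arc.

In \cite{Ba} this comparison is made by inverting a linear system attached to an arc of size $\xi$. The inversion costs a factor $\xi^{s-1}$, which turns $s$ into $2s-1$. We first dilate the arc to unit size, so that the system has a bounded right inverse. Undoing the dilation costs nothing, because it is a contraction on polynomials of degree at most $s+1$. No complex analysis is needed.

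The lower bounds are guided by a classical fact: a singularity $A_{D+1}$ occurs stably in families with $D$ parameters \cite{AGV}. Here the family consists of the restrictions of one function to affine subspaces, and we must show that such a special family can be transverse. We do so along the moment curve $(t,t^2,\dots,t^m)$.

In low regularity we use a random multiscale perturbation. It shifts the gradient independently on many concentric spheres, so the gradient is very unlikely to be small somewhere on each of them. As in \cite{Ni07}, the measure estimate rests on Yomdin's entropy bounds for semi-algebraic sets.

\subsection{Structure of the work}

Section \ref{notations} fixes the notations and section \ref{results} states the results. Sections \ref{thalweg} and \ref{vanishing} treat the thalweg and the $s$-vanishing polynomials. Theorems A, B and C are proved in sections \ref{proofA}, \ref{proofB} and \ref{proofC}. The standard facts (T1)--(T5) of real-algebraic geometry that we use are listed in the appendix.

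\section{Main notations and definitions}\label{notations}

We denote by $|\cdot|$ the euclidean norm and by $B(I,\varrho)$ the open ball. Let $\cP(r,n)$ be the space of real polynomials in $n$ variables, of degree at most $r$, without constant term. Distances in this space refer to the norm $\|Q\|:=\max_k\max_{|x|\le1}|Q_k(x)|$, where $Q_k$ is the homogeneous part of degree $k$. The \emph{$r$-jet} $T^r_If\in\cP(r,n)$ is the Taylor polynomial of order $r$ at the origin of $f(I+\cdot)-f(I)$.

A \emph{regular arc} is a polynomial map $\gamma:\R\to\R^m$ with $\gamma(0)=0$ and $\dot\gamma(0)\ne0$.

\begin{defn}[\cite{Ne73,Ba}]
Let $1\le s\le r-1$. A polynomial $P\in\cP(r,m)$ is \emph{$s$-vanishing} if $\nabla P(\gamma(t))=O(t^{s+1})$ for some regular arc $\gamma$. These polynomials form the set $\sigma(r,s,m)$.
\end{defn}

This condition involves only the $(s+1)$-jet of $P$ and the $s$-jet of $\gamma$. It is invariant under linear changes of variables, multiplication of $P$ by a non-zero constant, and reparametrization. In particular, one may take $\gamma$ of degree at most $s$, with one coordinate equal to $t$. We define the semi-algebraic sets
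\begin{gather*}
\cW(r,s,m):=\{Q\in\cP(r,n):\ Q\circ A\in\sigma(r,s,m)\text{ for some }A\in O(n,m)\},\\
\cV(r,s,m):=\overline{\cW(r,s,m)},\qquad \Om:=\bigcup_{m=1}^{n-1}\cV(r,s_m,m).
\end{gather*}
Allowing all injective linear maps $A$ gives the same sets.

For $A\in O(n,m)$, adding $R\circ A^T$ to $Q$ adds $R$ to $Q\circ A$, and $\|R\circ A^T\|=\|R\|$. Hence
\begin{equation}\label{lift}
\dist\big(Q,\cV(r,s,m)\big)\le\dist\big(T_0^{s+1}(Q\circ A),\sigma(s+1,s,m)\big).
\end{equation}
By the same remark and the compactness of $O(n,m)$, one has $Q\in\cV(r,s,m)$ if and only if some $Q\circ A$ lies in the closure of $\sigma(r,s,m)$. Thus, on the jets with $\nabla Q(0)\ne0$, our $\Om$ coincides with the set of \cite{Ba}.

Let $X$ be an open subset of a Banach space. Following \cite{HSY}, a set $S$ is \emph{prevalent} in $X$ if $X\setminus S$ lies in a Borel set whose translates are all null for some compactly supported probability measure. Prevalent sets are dense, and their countable intersections are prevalent.

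\section{Main results}\label{results}

\subsection{Characterization of stable steepness}

\begin{thm*}[\textbf{A}]
Let $r,n\ge2$, and let $\mathbf s=(s_1,\dots,s_{n-1})$ be integers with $1\le s_m\le r-1$.
\begin{enumerate}
\item[(i)] If $h$ is of class $C^r$ near $I_0$ and $\nabla h(I_0)\ne0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T^r_{I_0}h\notin\Om$.
\item[(b)] For some $\varrho>0$, all functions in a neighborhood of $h$ in $C^r(\overline B(I_0,2\varrho))$ are steep on $B(I_0,\varrho)$, with indices $s_1,\dots,s_{n-1}$ and common coefficients.
\item[(c)] For every small enough $p\in\cP(r,n)$, the function $h+p$ is steep on $\{I_0\}$ with indices $s_1,\dots,s_{n-1}$.
\end{enumerate}
\item[(ii)] There is $c=c(r,n)>0$ with the following property. Let $Q\in\cP(r,n)$ be at distance $\tau>0$ from $\cV(r,s_m,m)$, and let $0<\varrho\le1$. If $f$ is of class $C^r$ and $\|T^r_If-Q\|\le c\tau$ on $B(I_0,2\varrho)$, then
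\[
M_f(I,A,\xi)\ge c\,\tau\,\xi^{s_m}\qquad\text{for all } I\in B(I_0,\varrho),\ A\in O(n,m),\ \xi\in(0,\varrho].
\]
\item[(iii)] One has $\codim\cV(r,s_m,m)=\max\{0,s_m-m(n-m-1)\}$. Hence \eqref{oldcodim} is an equality.
\end{enumerate}
\end{thm*}

Let us compare this statement with \cite[Theorem A]{Ba}.
\begin{enumerate}
\item The index $2s_m-1$ becomes $s_m$. The regularity $C^{2r-1}$ becomes $C^r$, the natural class for a hypothesis on the $r$-jet. By (i), no smaller set can replace $\Om$.
\item The coefficients $C_m$ and the size of the admissible perturbations are linear in $\tau$. Multiplying $f$ and $Q$ by a small constant shows that this order is optimal. No bound on derivatives of order larger than $r$ is assumed.
\item The explicit criteria of \cite[Theorem B]{Ba} ensure that a jet avoids $\Om$, so they inherit these improvements. The case $r=3$, $s_m=2$ gives the indices of \cite{CFG} in the class $C^3$.
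\end{enumerate}

\subsection{The generic indices in every regularity}

Let $\cB\subset\R^n$ be an open ball. Let $K\subset\cB$ be a point or a closed ball of positive radius, and set
\[
D_m:=m(n-m-1)+\dim K=
\begin{cases}
m(n-m-1)&\text{if $K$ is a point,}\\
(m+1)(n-m)&\text{if $K$ is a ball.}
\end{cases}
\]
Let $X^r\subset C^r(\overline\cB)$ be the open set of functions without critical points in $K$. Let $\cS_m(\alpha)\subset X^r$ consist of those which are $m$-steep near $K$ with index $\alpha$.

\begin{thm*}[\textbf{B}]
Let $r,n\ge2$. There is an open set $\cO\subset X^r$, containing a polynomial, such that the following holds for every $m\in\{1,\dots,n-1\}$.
\begin{enumerate}
\item[(i)] Suppose $r\ge D_m+2$. Then $\cS_m(D_m+1)$ contains an open, dense and prevalent subset of $X^r$. No function in $\cO$ is $m$-steep on $K$ with an index $\alpha<D_m+1$.
\item[(ii)] Suppose $r\le D_m+1$. Then $\cS_m(\alpha)$ is prevalent in $X^r$ for every $\alpha>r-1$. No function in $\cO$ is $m$-steep on $K$ with an index $\alpha\le r-1$. The functions in $\cO$ which are $m$-steep on $K$, with any index, form a meagre set.
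\end{enumerate}
\end{thm*}

Since $\max_m m(n-m-1)=\lfloor(n-1)^2/4\rfloor$, Baire's theorem gives the following consequence.

\begin{cor*}[\textbf{B1}]
Steepness near $K$ is prevalent in $X^r$ for every $r\ge2$. It is residual in $X^r$ if and only if $r\ge\lfloor(n-1)^2/4\rfloor+\dim K+2$.
\end{cor*}

For example, let $n=5$ and let $K$ be a point. Theorem \ref{old} gives the generic indices $(4,9,7,1)$ in the class $C^{11}$. Theorem B gives $(4,5,4,1)$ in the class $C^6$, and none of these five numbers can be lowered.

\begin{rmk}
The proof of (i) uses only polynomial perturbations, so (i) also holds in the $C^\infty$, Gevrey and analytic classes. Compared with the generic indices allowed by Theorem \ref{old}, ours multiply the exponent of \cite{GCB} by $\prod_{m=2}^{n-2}\frac{2D_m+1}{D_m+1}\ge(5/3)^{n-3}$. Our optimality statements concern the steepness indices. We make no claim on the optimality of stability times.
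\end{rmk}

\subsection{Generic polynomials}

The quadratic threshold for jets is sometimes taken to apply to polynomial Hamiltonians too (see \cite[Appendix B.1]{BN}). The actual threshold is linear.

\begin{thm*}[\textbf{C}]
Set $d_K:=n$ if $K$ is a point, and $d_K:=2n-1$ if $K$ is a ball.
\begin{enumerate}
\item[(i)] Let $d\ge d_K$. Outside a closed semi-algebraic set of positive codimension in $\cP(d,n)$, every polynomial without critical points in $K$ is steep near $K$.
\item[(ii)] Let $1\le d<d_K$. A non-empty open subset of $\cP(d,n)$ consists of polynomials which have no critical points in $K$ and are not steep on $K$.
\end{enumerate}
\end{thm*}

Part (i) is related to the codimension estimates for projective hypersurfaces with a large singular locus (see e.g. \cite{Pu}). We give a direct proof.

\section{The thalweg and its properties}\label{thalweg}

We need only one point of the thalweg at which finitely many derivatives are controlled. The argument is the usual first step of the Yomdin--Gromov lemma \cite{Gr}.

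\begin{lemma}\label{point}
Given $s,m\ge1$, there is $L>0$ with the following property. For every $P\in\cP(s+1,m)$ there are a point $x_*$ with $|x_*|<1$ and a regular arc $\gamma$ of degree at most $s$ such that $|\dot\gamma(0)|\ge1$ and
\[
|\gamma^{(k)}(0)|\le L,\qquad
\Big|\frac{d^k}{dt^k}\nabla P(x_*+\gamma(t))\big|_{t=0}\Big|\le L\,M(P,1),\qquad 0\le k\le s.
\]
\end{lemma}

\begin{proof}
By (T1) and (T2), we can choose a minimum point $\phi_P(\eta)$ of $|\nabla P|$ on the sphere $|x|=\eta$, depending semi-algebraically on $(P,\eta)\in\cP(s+1,m)\times(0,1)$. Put $g_P:=\nabla P\circ\phi_P$. Then $|\phi_P|\le1$ and $|g_P|\le M(P,1)$.

By (T3), there is an open interval $J$, whose length is bounded below independently of $P$, on which all components of $\phi_P$ and $g_P$ are smooth with monotone derivatives of orders $1,\dots,s$. If a function $v$ has monotone derivative on an interval of length $\ell$, then $v'(t)$ lies between the difference quotients on the two sides of $t$. Hence $|v'|\le6\ell^{-1}\sup|v|$ on the middle third. Applying this $s$ times, we obtain at the midpoint $\eta_*$ of $J$
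\[
|\phi_P^{(k)}(\eta_*)|\le L,\qquad |g_P^{(k)}(\eta_*)|\le L\,M(P,1),\qquad 0\le k\le s.
\]
Moreover $|\phi_P'|\ge1$ on $J$, because $|\phi_P(\eta)|=\eta$. Take $x_*:=\phi_P(\eta_*)$, and let $\gamma$ be the Taylor polynomial of order $s$ of $\phi_P(\eta_*+t)-x_*$.
\end{proof}

\section{$s$-vanishing polynomials}\label{vanishing}

Fix $s\ge1$. We identify $E:=\R[t]/(t^{s+1})$ with the polynomials of degree at most $s$. To a regular arc $\gamma$ we associate the linear map
\[
\cL_\gamma:\cP(s+1,m)\to E^m,\qquad \cL_\gamma R:=\nabla R\circ\gamma\mod t^{s+1}.
\]
Its kernel is contained in $\sigma(s+1,s,m)$.

\subsection{Algebraic properties}

The next lemma is the independence of the vanishing conditions, known from \cite{Ne73,Ba}.

\begin{lemma}\label{onto}
For every regular arc $\gamma$, the map $\cL_\gamma$ is onto.
\end{lemma}

\begin{proof}
Let $v:=\dot\gamma(0)$ and $\ell(x):=\langle v,x\rangle/|v|^2$. For $w\in\R^m$ and $0\le k\le s$, put
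\[
R(x):=\ell(x)^k\langle w,x\rangle-\tfrac{k}{k+1}\langle w,v\rangle\,\ell(x)^{k+1}.
\]
This polynomial is homogeneous of degree $k+1$, and $\nabla R(v)=w$. Hence $\cL_\gamma R=t^kw+O(t^{k+1})$. These elements span $E^m$.
\end{proof}

\begin{lemma}\label{flat}
Let $f$ be of class $C^r$ near $I$, with $T^r_If\in\cW(r,s,m)$. There is $A\in O(n,m)$ such that $A^T\nabla f(I)=0$ and
\begin{equation}\label{upper}
M_f(I,A,\xi)=O(\xi^{s+1})+o(\xi^{r-1})\qquad\text{as }\xi\to0.
\end{equation}
In particular $M_f(I,A,\xi)=o(\xi^s)$. If $s=r-1$, there is also a polynomial $f^*$, with the same value and $r$-jet as $f$ at $I$, such that $M_{f^*}(I,A,\cdot)\equiv0$.
\end{lemma}

\begin{proof}
Choose $A$ such that $P:=(T^r_If)\circ A$ is $s$-vanishing along an arc $\gamma$ whose first coordinate is $t$. Then $A^T\nabla f(I)=\nabla P(0)=0$. The arc meets the sphere $|x|=\eta$ at some time $t\in[0,\eta]$, and $A^T\nabla f(I+Ax)=\nabla P(x)+o(|x|^{r-1})$. This proves \eqref{upper}.

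Now put $R(x):=P(\gamma(x_1))+\langle\nabla P(\gamma(x_1)),x-\gamma(x_1)\rangle$. Locally uniformly, $P-R=O(|x-\gamma(x_1)|^2)$, so $\nabla(P-R)$ vanishes on $\gamma$. Since $\nabla P\circ\gamma=O(t^{s+1})$ and $P\circ\gamma=O(t^{s+2})$, we have $R=O(|x|^{s+2})$. If $s=r-1$, it suffices to set $f^*(I+J):=f(I)+T^r_If(J)-R(A^TJ)$.
\end{proof}

\subsection{Geometric properties}

The following inequality removes the factor two.

\begin{prop}\label{key}
There is $c_0=c_0(s,m)>0$ such that, for all $P\in\cP(s+1,m)$ and $\xi\in(0,1]$,
\[
M(P,\xi)\ge c_0\,\xi^s\min_{|x|\le\xi}\dist\big(T_x^{s+1}P,\sigma(s+1,s,m)\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\xi=1$, and take $x_*$ and $\gamma$ from Lemma \ref{point}. The arc belongs to a compact set of regular arcs which does not depend on $P$. The maps $\cL_\gamma$ are onto and depend continuously on $\gamma$, so they have uniformly bounded right inverses on this set. By Lemma \ref{point}, the coefficients of $\cL_\gamma T^{s+1}_{x_*}P$ are bounded by $L\,M(P,1)$. Hence there is $R\in\cP(s+1,m)$ with
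\[
\cL_\gamma R=\cL_\gamma T^{s+1}_{x_*}P,\qquad \|R\|\le M(P,1)/c_0 .
\]
Then $T^{s+1}_{x_*}P-R$ is $s$-vanishing, which proves the claim.

\emph{Step 2.} For $\xi\le1$ put $(S_\xi P)(x):=\xi^{-s-1}P(\xi x)$. We have
\[
M(S_\xi P,1)=\xi^{-s}M(P,\xi),\qquad T^{s+1}_xS_\xi P=S_\xi T^{s+1}_{\xi x}P .
\]
The operator $S_\xi$ maps $\sigma(s+1,s,m)$ onto itself. It multiplies the part of degree $k\le s+1$ by $\xi^{k-s-1}\ge1$, so it does not decrease the distance to $\sigma(s+1,s,m)$. The result follows from Step 1 applied to $S_\xi P$.
\end{proof}

\subsection{Transversality along the moment curve}

Fix affine coordinates $(x,y)\in\R^m\times\R^{n-m}$, not necessarily orthonormal, and let $\gamma_0(t):=(t,t^2,\dots,t^m)$. Consider small parameters $z=(u,b,\Lambda,a)$, where $u\in\R^m$, $b\in\R^{n-m}$, $\Lambda$ is an $(n-m)\times m$ matrix, and $a\in\{0\}\times(tE)^{m-1}$. For $f$ of class $C^r$ near the origin, $r\ge s+1$, put $F_{b,\Lambda}(x):=f(x,b+\Lambda x)$. Let $\Phi_f(z)\in E^m$ be the Taylor polynomial of order $s$, constant term included, of
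\[
t\longmapsto\nabla F_{b,\Lambda}\big(u+\gamma_0(t)+a(t)\big).
\]
We also set $\Phi^0_f(\Lambda,a):=\Phi_f(0,0,\Lambda,a)$. The map $f\mapsto\Phi_f$ is linear and continuous from $C^r$ to $C^0$, and
\begin{equation}\label{zero}
\Phi_f(z)=0\quad\Longrightarrow\quad T^r_If\in\cW(r,s,m)\ \text{ at }I=(u,b+\Lambda u).
\end{equation}
Below, $df(\gamma_0(t),0)$ denotes the full differential of $f$ at the point $(\gamma_0(t),0)$.

\begin{lemma}\label{transv}
Let $f$ be a polynomial such that the matrix $(\partial_{x_i}\partial_{x_j}f(0))_{2\le i,j\le m}$ is invertible (no condition if $m=1$).
\begin{enumerate}
\item[(1)] Suppose that
\begin{equation}\label{kind1}
df(\gamma_0(t),0)=dy_1+\sum_{i=2}^{n-m}t^{1+m(i-2)}dy_i+O(t^{s+1}).
\end{equation}
Then $\Phi^0_f(0)=0$, and the image of $d\Phi^0_f(0)$ has codimension at most $\max\{0,s-m(n-m-1)\}$ in $E^m$.
\item[(2)] Suppose that $s\le D:=(m+1)(n-m)$ and that, for some $\eps\ne0$,
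\begin{equation}\label{kind2}
df(\gamma_0(t),0)=dy_1+\eps\Big(t^{D+1}dx_1+t^Ddy_1+\sum_{i=2}^{n-m}t^{(m+1)(i-1)}dy_i\Big)+O(t^{D+2}).
\end{equation}
Then $\Phi_f(0)=0$, and $d\Phi_f(0)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
The vanishing at $z=0$ is immediate in both cases. Put $F:=F_{0,0}$, $\mathsf H(t):=D^2F(\gamma_0(t))$ and $g_i(t):=\partial_{y_i}f(\gamma_0(t),0)$. Define $\lambda:E^m\to E$ by $\lambda(w):=\langle w,\dot\gamma_0\rangle$. The first component of $\dot\gamma_0$ is $1$. Hence $\lambda$ maps $E^m$ onto $E$ and $(tE)^m$ onto $tE$, with kernels of dimensions $(m-1)(s+1)$ and $(m-1)s$.

The derivative of $\Phi_f$ at $0$ in the direction $(u,0,0,a)$ is $\mathsf Hv$, where $v:=u+a(t)$. By hypothesis, $v\mapsto\mathsf Hv$ is injective on $\{v\in E^m:v_1=0\}$. The derivatives with respect to $b_i$ and $\Lambda_{ij}$ are
\[
w_{i0}:=\nabla_x\big(\partial_{y_i}f(x,0)\big)\circ\gamma_0,\qquad
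w_{ij}:=\nabla_x\big(x_j\,\partial_{y_i}f(x,0)\big)\circ\gamma_0 .
\]
The symmetry of $\mathsf H$ and the chain rule give
\begin{equation}\label{lambda}
\lambda(\mathsf Hv)=\Big\langle v,\frac d{dt}\nabla F(\gamma_0(t))\Big\rangle,\qquad
\lambda(w_{ij})=\frac d{dt}\big(t^jg_i(t)\big),\quad 0\le j\le m.
\end{equation}

\emph{Case (1).} Since $a=O(t)$ and $\frac d{dt}\nabla F(\gamma_0)=O(t^s)$, the vectors $\mathsf Ha$ lie in $\ker\lambda\cap(tE)^m$. By the dimension count, they fill this space. For $j\ge1$ we have $w_{ij}(0)=g_i(0)e_j$. So the $w_{1j}$ span a complement of $(tE)^m$, whereas $w_{ij}\in(tE)^m$ for $i\ge2$. For $i\ge2$, $\lambda(w_{ij})$ is a non-zero constant times $t^{j+m(i-2)}$. These exponents run through $1,\dots,m(n-m-1)$, and the claim follows.

\emph{Case (2).} Now $\lambda(\mathsf Hv)=\eps(D+1)t^Dv_1$ in $E$. Hence the vectors $\mathsf Hv$ with $v_1=0$ fill $\ker\lambda$, and it remains to see that $\lambda\circ d\Phi_f(0)$ is onto. Consider the orders at $t=0$ of the right-hand sides of \eqref{lambda}. For $(i,j)\ne(1,0)$ the order is $j+(m+1)(i-1)-1$, which runs through $0,\dots,D-2$. For $(i,j)=(1,0)$ it is $D-1$. For $v=e_1$ it is $D$. As $s\le D$, these elements span $E$.
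\end{proof}

\section{Proof of Theorem A}\label{proofA}

Fix $m$ and write $s:=s_m$.

\subsection{The codimension}

The lower bound is the count of \cite{Ne73,Ba}. Every $m$-dimensional subspace is a graph $y=\Lambda x$ over one of finitely many coordinate subspaces. A matrix $\Lambda$ and an arc of degree at most $s$, with one coordinate equal to $t$, depend on $m(n-m)+(m-1)s$ parameters. For each value of these, the $s$-vanishing of $Q(x,\Lambda x)$ along the arc amounts to $m(s+1)$ independent linear equations on $Q$, by Lemma \ref{onto}. Thus (T1) gives
\[
\codim\cV(r,s,m)=\codim\cW(r,s,m)\ge s-m(n-m-1).
\]

For the upper bound, let $Q_0$ be the $r$-jet at the origin of
\[
y_1+\sum_{i=2}^{n-m}y_i\,x_1^{1+m(i-2)}+\frac12\sum_{j=2}^m(x_j-x_1^j)^2 .
\]
As $r\ge s+1$, Lemma \ref{transv}(1) applies to $Q_0$. By Lemma \ref{onto}, the set $Z:=\{(Q,\Lambda,a):\Phi^0_Q(\Lambda,a)=0\}$ is the zero set of a submersion. By \eqref{zero}, its projection on $\cP(r,n)$ lies in $\cW(r,s,m)$. The differential of this projection at $(Q_0,0,0)$ has image
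\[
\{Q\in\cP(r,n):\ \Phi^0_Q(0)\in\operatorname{Im}d\Phi^0_{Q_0}(0)\},
\]
whose codimension is at most $\max\{0,s-m(n-m-1)\}$. Hence $\cW(r,s,m)$ contains a submanifold of at most this codimension through the non-critical jet $Q_0$. This proves (iii).

\subsection{Stable lower estimates}

With the notations of (ii), fix $I,A,\xi$. Put $F(x):=f(I+Ax)$ for $|x|\le\xi$, and $P:=T_0^{s+1}F$. The letter $C$ denotes constants depending only on $r,n$.

The derivatives of $F-P$ of orders $1,\dots,s$ vanish at $0$. Those of order $s+1\le r$ equal $D^{s+1}F(x)-D^{s+1}F(0)$, so they are bounded by $Cc\tau$. Hence, for $|x|\le\xi$,
\[
|\nabla F(x)-\nabla P(x)|\le Cc\tau\xi^s,\qquad \|T_x^{s+1}F-T_x^{s+1}P\|\le Cc\tau .
\]
By hypothesis, we also have $\|T_x^{s+1}F-T_0^{s+1}(Q\circ A)\|\le c\tau$. Together with \eqref{lift}, this shows that $T_x^{s+1}P$ is at distance at least $(1-Cc)\tau$ from $\sigma(s+1,s,m)$. Proposition \ref{key} yields
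\[
M_f(I,A,\xi)\ge M(P,\xi)-Cc\tau\xi^s\ge\big(c_0(1-Cc)-Cc\big)\tau\xi^s .
\]
This is at least $c\tau\xi^s$ if $c=c(r,n)$ is small enough, which proves (ii).

\subsection{The equivalence}

Assume (a), and put $Q:=T^r_{I_0}h$. If $\varrho$ is small and $f$ is $C^r$-close to $h$, then $\|T^r_If-Q\|\le c\dist(Q,\Om)$ and $|\nabla f|\ge|\nabla h(I_0)|/2$ on $B(I_0,2\varrho)$. So (ii) gives (b). Clearly (b) implies (c).

If (a) fails, then for some $m$ there are arbitrarily small $p\in\cP(r,n)$ with $T^r_{I_0}(h+p)\in\cW(r,s_m,m)$. By Lemma \ref{flat}, $h+p$ is not $m$-steep on $\{I_0\}$ with index $s_m$. So (c) fails. \qed

\section{Proof of Theorem B}\label{proofB}

\subsection{Genericity in high regularity}

Let $s:=D_m+1\le r-1$, $\cV:=\cV(s+1,s,m)$ and $N:=\dim\cP(s+1,n)$. The functions $f\in X^r$ such that $T_I^{s+1}f\notin\cV$ for all $I\in K$ form an open set. By Theorem A(ii) and the compactness of $K$, this set lies in $\cS_m(s)$. To prove that it is prevalent, hence dense, it suffices to show that for every $h\in C^r(\overline\cB)$ the set
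\[
\cN:=\{p\in\cP(s+1,n):\ T_I^{s+1}(h+p)\in\cV\text{ for some }I\in K\}
\]
is Lebesgue null. If $K$ is a point, this holds because $\codim\cV=1$.

Let $K$ be a ball, so that $\codim\cV=n+1$. A direct dimension count is not available when $r=s+1$, since $I\mapsto T_I^{s+1}h$ is then only continuous. We use the larger set $\cV':=\cV(s+1,s-1,m)$. It has codimension $n$, and it is invariant under the addition of homogeneous polynomials of degree $s+1$.

Write $T_I^{s+1}h=T_I^sh+h_I$, with $h_I$ homogeneous of degree $s+1$. Let $\Theta(I,Q)$ be the unique $p\in\cP(s+1,n)$ with $T_I^{s+1}p=Q-T^s_Ih$. The map $\Theta$ is of class $C^1$, and $\cN=\Theta(Z)$ for the closed set
\[
Z:=\{(I,Q):\ I\in K,\ Q+h_I\in\cV\}\subset K\times\cV'.
\]
By (T1), $\cV'$ is a finite union of manifolds $Y$ of dimension at most $N-n$. If $\dim Y<N-n$, then $\Theta(\cB\times Y)$ is null. Suppose $\dim Y=N-n$. For each fixed $I$, the slice of $Z$ is semi-algebraic of dimension $N-n-1$. By Fubini's theorem, $Z\cap(\cB\times Y)$ is null in the $N$-dimensional manifold $\cB\times Y$. So its image under the $C^1$ map $\Theta$ is null. Hence $\cN$ is null.

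\subsection{Prevalence in low regularity}

Let $r\ge2$ and $\theta\in(0,1)$. We prove that $\cS_m(r-1+\theta)$ is prevalent; larger indices follow. Fix a closed ball $K'\subset\cB$ containing $K$ in its interior, and an integer $N>rn^2/\theta$.

\emph{Step 1: the measure.} Let $\chi$ be a smooth function with compact support in $(-1,2)^n$, equal to $1$ near $[0,1]^n$. Let $\omega_{jk}$, for $j\ge1$ and $k\in\Z^n$, be independent and uniformly distributed in the closed unit ball of $\R^n$. Set
\[
g_\omega(I):=\sum_{j\ge1}j^{-2}2^{-jr}\sum_{k\in\Z^n}\chi(2^jI-k)\,\langle\omega_{jk},2^jI-k\rangle .
\]
The series converges in $C^r(\overline\cB)$, uniformly in $\omega$. Thus $\omega\mapsto g_\omega$ is continuous on a compact product space, and the law of $g_\omega$ has compact support.

On the cube $\square_{jk}:=2^{-j}(k+[0,1]^n)$, the term of index $(j,k)$ has the constant gradient $j^{-2}2^{-j(r-1)}\omega_{jk}$. It vanishes near $\square_{jk'}$ if $|k-k'|_\infty\ge2$.

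Fix $h\in C^r(\overline\cB)$ and put $f:=h+g_\omega$. Below, $j$ is large and $\ell:=2^{-j}$. The constants $C$ do not depend on $j,\omega,I,A$.

\emph{Step 2: one subspace.} Fix $I\in K'$ and $A\in O(n,m)$. For $1\le i\le N$ let $S_i:=\{w\in\R^m:|w|=3\sqrt n\,i\}$. Let $\mathcal E_j(I,A)$ be the event that each $S_i$ contains a point $w_i$ with
\begin{equation}\label{small}
|A^T\nabla f(I+\ell Aw_i)|\le2\ell^{r-1+\theta}.
\end{equation}
We claim that
\begin{equation}\label{proba}
\mathbb P\big(\mathcal E_j(I,A)\big)\le C\,(j^{2m}\ell^\theta)^N .
\end{equation}

There are at most $C$ choices of cubes $\square_{jk_1},\dots,\square_{jk_N}$ such that $\square_{jk_i}$ meets $I+\ell AS_i$ for each $i$. So we may fix one choice and require $I+\ell Aw_i\in\square_{jk_i}$. The spacing of the spheres gives $|k_i-k_{i'}|_\infty\ge2$ for $i\ne i'$.

Condition on all variables other than $\omega_{jk_1},\dots,\omega_{jk_N}$. Let $f_0$ be obtained from $f$ by setting these $N$ variables to zero, and put
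\[
V(w):=\ell^{1-r}A^T\nabla f_0(I+\ell Aw),\qquad |w|\le3\sqrt n\,N.
\]
Then \eqref{small} reads $|V(w_i)+j^{-2}A^T\omega_{jk_i}|\le2\ell^\theta$. It forces $-j^{-2}A^T\omega_{jk_i}$ to lie within $2\ell^\theta$ of the set $Y_i:=\{V(w):w\in S_i,\ |V(w)|\le3\}$.

The derivatives of $V$ of order $r-1\ge1$ are bounded by $C$. Hence $V=\Pi+R$, where $\Pi$ is a polynomial map of degree at most $r-2$ and $|R|+|DR|\le C_1$, with $C_1$ independent of $j,\omega,I,A$. The coefficients of $\Pi$ may be large. Nevertheless, the sets
\[
\{(w,\Pi(w)):\ w\in S_i,\ |\Pi(w)|\le C_1+3\}
\]
belong to a fixed semi-algebraic family, lie in a fixed ball, and have dimension at most $m-1$. By (T5), each is covered by $C\ell^{-\theta(m-1)}$ balls of radius $\ell^\theta$. Its image under the Lipschitz map $(w,v)\mapsto v+R(w)$ contains $Y_i$. Therefore the $2\ell^\theta$-neighborhood of $Y_i$ in $\R^m$ has volume at most $C\ell^\theta$.

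The $N$ vectors $j^{-2}A^T\omega_{jk_i}$ are independent, with densities bounded by $Cj^{2m}$. This proves \eqref{proba}.

\emph{Step 3: all subspaces.} Choose an $\ell^r$-net in $K'\times O(n,m)$ with at most $C\ell^{-rn^2}$ points. Since $N\theta>rn^2$, \eqref{proba} and the Borel--Cantelli lemma show that almost surely, for all large $j$, the event $\mathcal E_j$ occurs at no point of the net.

Moving $(I,A)$ to a nearest point of the net changes the left-hand side of \eqref{small} by at most $C\ell^r\le\ell^{r-1+\theta}$. So almost surely, for all large $j$,
\[
M_f(I,A,3\sqrt n\,N2^{-j})\ge2^{-j(r-1+\theta)}\qquad\text{on }K'\times O(n,m).
\]
As $M_f$ is non-decreasing in $\xi$, there is an integer $q$ such that $M_f\ge\xi^{r-1+\theta}/q$ on $K'\times O(n,m)\times(0,1/q]$. The functions with this last property form an $F_\sigma$ set, whose intersection with $X^r$ lies in $\cS_m(r-1+\theta)$. Since $h$ was arbitrary, prevalence follows.

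\subsection{Construction of the open set $\cO$}

If $D_m=0$, we are in case (i) and the lower bound is void, since indices are at least $1$. For the other values of $m$, set $s_m:=\min\{D_m,r-1\}$. We first build one polynomial $H\in X^r$ to which Lemma \ref{transv} applies for all these $m$, with $s=s_m$.

\emph{Case 1: $K$ is a ball.} Choose distinct interior points $I^{(1)},\dots,I^{(n-1)}$ of $K$. For each $m$, take affine coordinates $(x,y)\in\R^m\times\R^{n-m}$ centered at $I^{(m)}$, with $dy_1=dI_n$. By Hermite interpolation, there is a polynomial $G$ which has at each $I^{(m)}$ the same $(D_m+2)$-jet as
\[
\frac{x_1^{D_m+2}}{D_m+2}+y_1x_1^{D_m}+\sum_{i=2}^{n-m}y_i\,x_1^{(m+1)(i-1)}+\frac12\sum_{j=2}^m(x_j-x_1^j)^2 .
\]
For small $\eps>0$, the polynomial $H:=I_n+\eps G$ has no critical point in $K$. It satisfies the hypotheses of Lemma \ref{transv}(2) at each $I^{(m)}$.

\emph{Case 2: $K$ is a point,} which we take to be $0$. Only $m\le n-2$ is concerned. Start from $H:=I_n+q$, where $q:=\sum_{1\le i<j\le n-1}I_iI_j$. The differential of $q$ at the basis vector $e_m$ is the linear form $\ell_m:=\sum_{i\le n-1,\,i\ne m}I_i$.

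Choose an $m$-dimensional subspace $\Gamma_m$ with $e_m\in\Gamma_m\subset\{I_n=\ell_m=0\}$. Take linear coordinates such that $\Gamma_m=\{y=0\}$, $y_1=I_n$, $y_2=\ell_m$ and $\partial/\partial x_1=e_m$. On $\Gamma_m$ one has $q=-\frac12\sum_{i\ne m}I_i^2$, so the Hessian block in Lemma \ref{transv} is negative definite. Moreover, \eqref{kind1} holds with an error $O(t^2)$.

Suppose that for each $m$ the error in \eqref{kind1} is $t^k\sum_i\beta_{mi}\,dI_i+O(t^{k+1})$, with $k\ge2$. The homogeneous polynomial
\[
\sum_{m=1}^{n-2}I_m^k\Big(\frac{\beta_{mm}}{k+1}I_m+\sum_{i\ne m}\beta_{mi}I_i\Big)
\]
has differential $\sum_i\beta_{mi}\,dI_i$ at each $e_m$. Subtracting it from $H$ makes all errors $O(t^{k+1})$ and preserves the $2$-jet. After finitely many steps, Lemma \ref{transv}(1) applies for every $m\le n-2$.

\emph{Persistence.} Fix $m$. Write $\Psi_f:=\Phi_f$ in Case 1 and $\Psi_f:=\Phi_f^0$ in Case 2. Since $s_m\le D_m$, we have $\Psi_H(0)=0$ and $d\Psi_H(0)$ is onto. Restrict the parameter $z$ to a subspace on which $d\Psi_H(0)$ is an isomorphism $T$ onto $E^m$.

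For small $\rho$ we have $|z-T^{-1}\Psi_H(z)|\le\rho/2$ on the ball $|z|\le\rho$. If $f$ is $C^r$-close to $H$, the continuous map $z\mapsto z-T^{-1}\Psi_f(z)$ sends this ball into itself. By Brouwer's theorem, $\Psi_f$ has a zero there.

By \eqref{zero}, $H$ therefore has an open neighborhood $\cO\subset X^r$ with the following property: for each $f\in\cO$ and each $m$ with $D_m\ge1$,
\begin{equation}\label{hit}
T^r_If\in\cW(r,s_m,m)\quad\text{for some }I\in K.
\end{equation}
At this point, \eqref{upper} gives $M_f(I,A,\xi)=O(\xi^{D_m+1})$ in case (i) of Theorem B, and $M_f(I,A,\xi)=o(\xi^{r-1})$ in case (ii). This proves the lower bounds on the indices.

\subsection{Failure of Baire genericity}

Let $r\le D_m+1$, so that $s_m=r-1$. For a large integer $q$, let $\mathcal F_q$ be the set of $f\in X^r$ which are $m$-steep on $K$ with index $q$ and coefficients $C_m=\delta=1/q$. Every function of $X^r$ which is $m$-steep on $K$ belongs to some $\mathcal F_q$.

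Each $\mathcal F_q$ is closed in $X^r$. Indeed, let $f_k\to f$ and $A^T\nabla f(I)=0$. Rotating $A$ slightly, we find $A_k\to A$ with $A_k^T\nabla f_k(I)=0$, and then $M_{f_k}(I,A_k,\xi)\to M_f(I,A,\xi)$.

Now let $f\in\cO$. Take $I$ from \eqref{hit} and $f^*$ from Lemma \ref{flat}. Let $\psi$ be a smooth cut-off function equal to $1$ near $0$. The derivatives of order $k\le r$ of $f^*-f$ are $o(|\cdot-I|^{r-k})$. Hence
\[
f+\psi\big((\cdot-I)/\rho\big)(f^*-f)\longrightarrow f\quad\text{in }C^r\text{ as }\rho\to0 .
\]
These functions coincide with $f^*$ near $I$, so they belong to no $\mathcal F_q$. Thus each $\mathcal F_q\cap\cO$ is nowhere dense. This completes the proof of Theorem B. \qed

\section{Proof of Theorem C}\label{proofC}

We may assume that $K$ is centered at the origin.

\subsection{Degree $d\ge d_K$}

\emph{Step 1.} Call a polynomial $p$ \emph{flat at $I$} if $M_p(I,A,\xi)=0$ for some $m\le n-1$, $A\in O(n,m)$ and $\xi>0$. Suppose that $p$ is flat at no point of a closed ball $K'$. Then, for each $m$, the minimum of $M_p(\cdot,\cdot,\xi)$ over $K'\times O(n,m)$ is a positive semi-algebraic function of $\xi$. By (T4), $p$ is steep on $K'$, provided it has no critical point there.

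Let $\cN_0$ and $\cN_1$ be the semi-algebraic sets of those $p\in\cP(d,n)$ which are flat at the origin and at some point of $\R^n$, respectively. If $p\notin\overline{\cN_0}$, then $T^d_Ip\notin\cN_0$ for small $I$, so $p$ is flat at no point near $0$. By (T1), it suffices to prove the following: if $\cN_0$ has non-empty interior then $d\le n-1$, and if $\cN_1$ has non-empty interior then $d\le2n-2$.

\emph{Step 2.} Suppose that one of these sets has non-empty interior. Write the relevant affine subspaces as graphs over coordinate subspaces. By (T1)--(T3), we find a splitting $I=(x,y)\in\R^m\times\R^{n-m}$, a non-empty open set $U\subset\cP(d,n)$, a number $\xi>0$, and analytic maps $b_p$, $\Lambda_p$, $x_p(\eta)$ of $p\in U$ and $\eta\in(0,\xi)$, with the following properties. The point $x_p(\eta)$ is critical for $x\mapsto p(x,b_p+\Lambda_px)$, and the curve
\[
\gamma_p(\eta):=\big(x_p(\eta),\,b_p+\Lambda_px_p(\eta)\big)
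\]
is not constant. In the case of $\cN_0$, moreover, $b_p\equiv0$ and $\gamma_p(\eta)\to0$ as $\eta\to0$.

The value $p(\gamma_p(\eta))=:\kappa(p)$ does not depend on $\eta$. Differentiate this identity with respect to $p$ in a direction $q\in\cP(d,n)$, and denote this derivative by a dot. The term containing $\dot x_p$ vanishes by criticality, so
\begin{equation}\label{variation}
q(\gamma_p(\eta))=\dot\kappa-\big\langle\partial_yp(\gamma_p(\eta)),\ \dot b+\dot\Lambda x_p(\eta)\big\rangle .
\end{equation}

\emph{Step 3.} Fix $p\in U$. Let $\mathcal R_j$ be the space of the functions $q\circ\gamma_p$, where $q$ is any polynomial of degree at most $j$, constants included. Write $\dim\mathcal R_1=k+1$, so that $k\ge1$.

At a fixed point of $(0,\xi)$, the non-zero elements of $\mathcal R_1$ have exactly $k+1$ distinct orders of vanishing. The sums of $d$ such orders take at least $dk+1$ values. Hence $\dim\mathcal R_d\ge dk+1$. On the other hand, \eqref{variation} gives
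\[
\mathcal R_d\subset\R+\sum_{i=1}^{n-m}(\partial_{y_i}p\circ\gamma_p)\,\mathcal R_1 .
\]
Therefore $dk\le(n-m)(k+1)\le2k(n-1)$, that is, $d\le2n-2$. In the case of $\cN_0$ we have $\dot b=0$. So $\mathcal R_1$ can be replaced on the right by its $k$-dimensional subspace of functions tending to $0$ with $\eta$. This gives $d\le n-m\le n-1$, and proves (i).

\subsection{Degree $d<d_K$}

Write $I=(x,y)\in\R\times\R^{n-1}$. If $K$ is a ball, let $c$ exceed its radius, and put
\[
p_0:=\sum_{i=1}^{n-1}y_i\,(x-c)^{\min\{2i-1,\,d-1\}}\in\cP(d,n).
\]
Then $\partial_{y_1}p_0\ne0$ on $K$. As $d\le2n-2$, the linear map $(b,\Lambda)\mapsto p_0(x,b+\Lambda x)$ is onto the polynomials in $x$ of degree at most $d$, modulo constants. By the implicit function theorem, every $p\in\cP(d,n)$ close to $p_0$ is constant on a line close to the $x$-axis. This line meets $K$, so $p$ is not $1$-steep on $K$.

If $K$ is a point and $d\le n-1$, the same argument applies with $b=0$ and $p_0:=\sum_{i=1}^dy_ix^{i-1}$. \qed

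\appendix
\section{Tools of real-algebraic geometry}

For (T1)--(T4) we refer to \cite{BCR,vdD}, and for (T5) to \cite[Chapter 5]{YC}.
\begin{enumerate}
\item[(T1)] A set defined by polynomial equalities and inequalities and by quantifiers over $\R$ is semi-algebraic. A semi-algebraic set is a finite union of semi-algebraic analytic manifolds. Its dimension is preserved by closure and does not increase under projection. It has empty interior if and only if it has positive codimension.
\item[(T2)] If $Z\subset X\times\R^k$ is semi-algebraic and projects onto $X$, then $Z$ contains the graph of a semi-algebraic map $X\to\R^k$.
\item[(T3)] Let $\varphi:U\times(0,1)\to\R^k$ be semi-algebraic, and let $s\ge1$. There is $N$ such that, for each $p\in U$, at most $N$ points cut $(0,1)$ into intervals on which the components of $\varphi(p,\cdot)$ are analytic, with monotone derivatives of orders $1,\dots,s$. If $U$ has non-empty interior, then $\varphi$ is analytic on $U'\times(0,\xi)$ for some non-empty open $U'\subset U$ and some $\xi>0$.
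\item[(T4)] A positive semi-algebraic function of $\xi\in(0,1)$ is bounded below near $0$ by $C\xi^\alpha$, for some $C>0$ and $\alpha\ge1$.
\item[(T5)] Consider a semi-algebraic family of subsets of a fixed ball, each of dimension at most $e$. There is $C$ such that every member is covered by at most $C\eps^{-e}$ balls of radius $\eps$, for all $\eps\in(0,1]$.
\end{enumerate}

\end{document}
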